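\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\S{\mathbb S}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\RP{\R\textup{P}}
\def\dev{\textup{dev}}
\def\dist{\textup{dist}}
\def\e{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\begin{document}

\title{A sphere theorem for real projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real projective $3$-manifold is $2$-convex if it has no concave boundary point. We prove that every such manifold has trivial second homotopy group. This was known for affine manifolds, and the analogous assertion is false in dimension $4$. We deduce that a closed real projective $3$-manifold is
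\begin{enumerate}
\item irreducible, unless it contains an immersed solid torus with totally geodesic boundary, and
\item prime, if it is a quotient of a domain in $\RP^3$.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega$ be a domain in $\R^n$. Call a boundary point $q$ \emph{concave} if it lies in the interior of a facet of some $n$-simplex whose other points all belong to $\Omega$. We are interested in the global consequences of the following local condition:
\begin{quote}
\textsl{no boundary point is concave.}
\end{quote}
In the plane this forces $\Omega$ to be convex. In $\R^3$ it is much weaker, since it holds for the complement of any finite set of lines. It still implies $\pi_2(\Omega)=0$: a sphere in $\Omega$ can be pushed down by a moving horizontal plane, and only a concave point can stop it.

The condition makes sense for any real projective $3$-manifold, where it is called \emph{$2$-convexity} (Definition~\ref{def:2convex}). The moving plane, however, is no longer available, because the $3$-sphere has no affine height function. This is a real obstacle. In $\S^4$ there is a domain without concave points which is diffeomorphic to $\S^3\times\R$ (Example~\ref{ex:four}). So one asks:
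\begin{quote}
\textsl{Can a $2$-convex real projective $3$-manifold contain an essential sphere?}
\end{quote}

The question comes from the problem of deciding which closed $3$-manifolds have projective structures. Cooper and Goldman \cite{cg} showed that $\RP^3\#\RP^3$ has none. As far as we know, it is open whether any non-trivial connected sum has one. Choi \cite{choi1,choi3} decomposed closed projective $3$-manifolds into concave pieces and $2$-convex pieces, and he proved that $2$-convex \emph{affine} $3$-manifolds are irreducible \cite{choi2} (see also \cite{gromov}). He concluded that a closed affine $3$-manifold is prime if it has no concave piece of a certain toral type, or if it is covered by a domain in $\R^3$. To our knowledge the projective case of the question above has remained open, and with it the projective forms of these conclusions. Our main theorem answers it.

\begin{introthm}\label{thm:A}
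If $M$ is a $2$-convex real projective $3$-manifold, then $\pi_2(M)=0$.
\end{introthm}

We assume neither that $M$ is compact nor anything about its holonomy. For closed manifolds we can drop $2$-convexity at the cost of one explicit exception.

\begin{introthm}\label{thm:B}
Let $M$ be a closed real projective $3$-manifold. Then either $\pi_2(M)=0$, so that $M$ is irreducible, or there is a projective immersion into $M$ of a compact projective solid torus with totally geodesic boundary.
\end{introthm}

The exception occurs in the Hopf manifold $(\R^3\setminus\{0\})/\langle x\mapsto2x\rangle$, as the image of a closed half-space. We do not know whether it can occur in a connected sum, so we do not settle the connected sum problem in full (see Section~\ref{ssec:spec}). We do settle it for quotients of domains.

\begin{introcor}\label{cor:C}
Let $\Gamma$ be a group of projective transformations acting freely, properly and cocompactly on a domain $\Omega\subset\RP^3$. Then $\Omega/\Gamma$ is either irreducible or finitely covered by $\S^2\times\S^1$. In particular, it is prime.
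\end{introcor}

\subsection{The sphere theorem}

The proof of Theorem~\ref{thm:A} occupies Section~\ref{sec:sphere}. Let $X$ be the universal cover of $M$, with the round metric pulled back by the developing map. Suppose that $\pi_2(X)\neq0$.
\renewcommand{\labelenumi}{(\arabic{enumi})}
\begin{enumerate}
\item We minimize area among essential spheres that stay at distance at least $\e$ from the boundary of $X$. As $X$ need not be compact, we use a penalty and take the limit in $\S^3$ (Proposition~\ref{prop:approx}).
\item The limit is minimal where it is free. Where it is pressed against the obstacle, it bends toward the obstacle on average. Because $X$ is $2$-convex and the curvature is positive, it also bends away from the obstacle by at least $\tan\e$ in some direction (Lemma~\ref{lem:contact}). So the limit is uniformly saddle.
\item A uniformly saddle sphere is a great sphere (Lemma~\ref{lem:rigid}).
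\item A $2$-convex manifold that contains a great sphere is covered by $\S^3$. This is a contradiction.
\end{enumerate}

\subsection{Closed manifolds}

The proof of Theorem~\ref{thm:B} occupies Section~\ref{sec:closed}. Now $M$ is closed and $X$ may have concave points.
\renewcommand{\labelenumi}{(\alph{enumi})}
\begin{enumerate}
\item Blowing up a concave point produces an affine half-space in $X$ (Lemma~\ref{lem:blowup}).
\item Overlapping half-spaces lie in a common affine chart (Lemma~\ref{lem:overlap}). They merge into \emph{regions}, and the complement of all regions is locally convex with $2$-convex interior.
\item By Theorem~\ref{thm:A}, $\pi_2(X)=0$ unless some region is compressible (Proposition~\ref{prop:incompressible}).
\item The stabilizer of a compressible region has two ends. This produces the solid torus (Proposition~\ref{prop:torus}).
\end{enumerate}

\subsection{Remark}

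Our argument has a parallel in Lee's convexity theorem \cite{lee}. He proves a statement with no metric content by giving the universal cover the round metric, checking convexity locally at the boundary, and letting positive curvature turn the local condition into a global one. We also use the round metric, with the weaker local condition above, and with least-area spheres rather than shortest paths.

Several ideas are borrowed. Step (3) is the index argument of Hopf and Almgren \cite{almgren}; versions for saddle surfaces are due to Han, Nadirashvili and Yuan \cite{hny} and to G\'alvez, Mira and Tassi \cite{gmt}. We prove it in the low regularity that we need. The blow-up in (a) goes back to Fried \cite{fried} and Carri\`ere \cite{carriere}. Our half-spaces, regions and solid tori are variants of Choi's crescents, concave affine submanifolds and toral $\pi$-submanifolds \cite{choi1,choi3}. We prove everything we use about them.

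\section{Preliminaries}

\subsection{Sections}

Let $\S^3\subset\R^4$ be the unit sphere. We regard projective structures as modelled on $(\S^3,SL^\pm(4,\R))$. Throughout, $X$ is a simply connected projective $3$-manifold with developing map $\dev:X\to\S^3$, and $g$ is the pull-back of the round metric.

A \emph{section} over $C\subset\S^3$ is a continuous map $s:C\to X$ with $\dev\circ s=\textup{id}$. Two sections over a connected set that agree at one point agree everywhere. In particular, if sections over two convex sets have intersecting images, then they agree on the whole intersection. It follows that for a section $s$ over an open convex set $C$, and for $q\in\overline C$, there are two possibilities. Either $s$ extends to a neighborhood of $q$, or $s(x)$ leaves every compact set as $x\to q$. In the second case we call $q$ \emph{ideal} for $s$. The ideal points form a closed set.

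Let $\delta(x)$ be the distance from $x\in X$ to the boundary of the metric completion, truncated at $\pi/2$. This function is $1$-Lipschitz, and the open ball $B(x,\delta(x))$ is isometric to a round ball. If $\delta(x)<\pi/2$, then some geodesic of length $\delta(x)$ from $x$ leaves every compact set, and $\delta$ decreases along it at unit speed.

\subsection{Minimal spheres}

We write $\mathbf H$ for the mean curvature vector, the trace of the second fundamental form.

\begin{theorem}[Sacks--Uhlenbeck \cite{su}, Meeks--Yau \cite{my}]\label{thm:my}
In a closed orientable Riemannian $3$-manifold with $\pi_2\neq0$, there is a map of $\S^2$ of least area among the homotopically non-trivial ones. It can be taken to be a smooth conformal minimal immersion.
\end{theorem}

We also use the \emph{monotonicity inequality}. A closed immersed surface with $|\mathbf H|\le\eta$, where $\eta\ge1$, has area at least $ct^2$ in each compact ball of radius $t\le c/\eta$ centered on it. The constant $c>0$ depends only on the local geometry of the ambient manifold.

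\begin{theorem}[Rivi\`ere \cite{riviere}]\label{thm:riviere}
Let $F$ be a $W^{1,2}$ map from a disc to $\R^m$ which weakly solves $-\Delta F=\Theta\cdot\nabla F$, where $\Theta$ is an antisymmetric matrix of $L^2$ vector fields. Then $F$ is continuous.
\end{theorem}

By standard elliptic theory, a continuous $W^{1,2}$ map with $|\Delta F|\le C|\nabla F|^2$ is locally in $W^{2,p}$ for every $p<\infty$.

\subsection{The Beltrami equation}

Let $\mu$ be a measurable Beltrami coefficient on the Riemann sphere with $|\mu|\le\kappa<1$. We need three facts; see \cite{aim} for the first two and \cite{ms} for the third.
\begin{itemize}
\item There is an orientation-preserving quasiconformal homeomorphism $\varphi$ with $\varphi_{\bar z}=\mu\varphi_z$, and $d\varphi\ne0$ almost everywhere. Every local $W^{1,2}$ solution of this equation is a holomorphic function of $\varphi$.
\item If $\nu$ lies in every $L^p$, then $u_{\bar z}-\mu u_z=\nu$ has local solutions in $W^{1,q}$ for some $q>2$.
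\item If $G$ is a $\C^m$-valued $W^{1,p}$ function with $p>2$ and $|G_{\bar z}|\le C|G|$, then locally $G$ is the product of an invertible $W^{1,p}$ matrix and a holomorphic vector.
\end{itemize}

\subsection{Ends}

We use the following classical facts, which go back to Hopf \cite{hopf}. A finitely generated group has $0$, $1$, $2$ or infinitely many ends. If it has two, it is virtually infinite cyclic. If it has infinitely many, no end is fixed by the whole group. Hence \emph{a group with at least two ends, one of which is fixed, has exactly two}.

\section{Main objects}

\subsection{$2$-convexity}

\begin{definition}[$2$-convexity]\label{def:2convex}
Let $T\subset\S^3$ be a closed tetrahedron and $q$ an interior point of one of its faces. A \emph{cap} in a projective $3$-manifold $M$ is a projective immersion $T\setminus\{q\}\to M$ which does not extend continuously to $q$. We say that $M$ is \emph{$2$-convex} if it has no caps.
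\end{definition}

In the usual definition \cite{choi1} one deletes the interior of the whole face. A manifold which is $2$-convex in that sense is $2$-convex in ours. Caps lift to covers and descend from them, so $M$ is $2$-convex if and only if its universal cover is.

\begin{lemma}\label{lem:ball}
Let $X$ be $2$-convex. Let $B\subset\S^3$ be an open ball of radius in $(\pi/2,\pi]$, and let $U$ be a small ball centered at $q\in\partial B$. Then every section over $B\cap U$ extends to a neighborhood of $q$.
\end{lemma}

\begin{proof}
The complement of $B$ is a strictly convex ball or a point. So $(B\cap U)\cup\{q\}$ contains a small tetrahedron with $q$ in the interior of a face.
\end{proof}

\begin{example}[Dimension $4$]\label{ex:four}
Following \cite{hny}, let $\phi(x)=(x_1^2+x_2^2-x_3^2-x_4^2)/|x|$ on $\R^4\setminus\{0\}$. At a unit vector with $x_1^2+x_2^2=\cos^2\theta$, the Hessian of $\phi$ has $1+2\sin^2\theta$ and $-1-2\cos^2\theta$ among its eigenvalues. So the domain $\{|x_5-\phi(x)|<|x|/2\}\subset\S^4$ has a boundary with indefinite second fundamental form. It has no concave point, and it is diffeomorphic to $\S^3\times\R$.
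\end{example}

\subsection{Saddle spheres}

\begin{definition}[Uniformly saddle spheres]
A \emph{uniformly saddle sphere} is a non-constant, weakly conformal map $F:\S^2\to\S^3$ which is in $W^{2,p}$ for all $p<\infty$ and for which there are constants $C$ and $\kappa<1$ such that
\begin{itemize}
\item $|\Delta F|\le C|\nabla F|^2$;
\item the principal curvatures satisfy $|k_1+k_2|\le\kappa|k_1-k_2|$ at almost every point where $dF\ne0$.
\end{itemize}
\end{definition}

The principal curvatures are defined because such a map has a second order Taylor expansion almost everywhere. We count a curvature as positive if the surface bends toward the chosen normal.

\subsection{Half-spaces}

\begin{definition}[Half-spaces and regions]
Let $a,b$ be independent linear forms on $\R^4$, and let $s$ be a section over the lune $L=\{a>0,\ b>0\}$. Suppose that every point of the face $\alpha=\{a=0,\ b>0\}$ is ideal for $s$. Then we call $H=s(L)$ a \emph{half-space} of $X$, with \emph{ideal face} $\alpha$ and \emph{chart} $A=\{a>0\}$. A \emph{region} is a connected component of the union of all half-spaces. The complement of this union is denoted by $X'$.
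\end{definition}

Thus $L$ is an open half-space of the affine space $A$, and $\alpha$ is its face at infinity.

\begin{lemma}\label{lem:overlap}
If $X$ is not contractible, then any two half-spaces which intersect have the same chart.
\end{lemma}

\begin{proof}
Let $H_1$ and $H_2$ intersect. Their sections agree on $L_1\cap L_2$, so $\alpha_1$ is disjoint from $L_2$. Hence $a_1$ does not vanish on the convex set $\{b_1>0,\ a_2>0,\ b_2>0\}$, and it is positive there. By Farkas' lemma, $a_1$ is a non-negative combination of $a_2,b_1,b_2$. By symmetry, $\{a_1,b_1,b_2\}$ and $\{a_2,b_1,b_2\}$ generate the same pointed cone.

If $a_1$ is not a non-negative combination of $b_1$ and $b_2$, then it spans an extreme ray of this cone. It is then a positive multiple of $a_2$, as required.

Otherwise the cone is generated by $b_1$ and $b_2$. The two lunes then have the same edge, and their union is a wedge about this edge bounded by $\overline{\alpha_1}\cup\overline{\alpha_2}$. All these boundary points are ideal. So $H_1\cup H_2$ is open and closed in $X$, and $X$ is contractible.
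\end{proof}

\begin{lemma}\label{lem:local}
Let $U=B(x,2t)$ with $2t<\delta(x)$. If a half-space $H$ meets $U$, then $H\cap U=U\cap\{b>0\}$. Consequently:
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}
\begin{enumerate}
\item $X'\cap U$ is convex;
\item if $H$ meets $B(x,t)$, then $H\cap U$ contains a ball of radius $t/2$;
\item only finitely many members of a family of pairwise disjoint half-spaces, or of the family of regions, meet a given compact set.
\end{enumerate}
\end{lemma}

\begin{proof}
The sections over $L$ and $\dev(U)$ agree on the intersection, so $\alpha$ misses $\dev(U)$. Hence $a>0$ on the convex set $\dev(U)\cap\{b>0\}$. This gives the first assertion, and (1) and (2) follow. Assertion (3) follows from (2) by comparing volumes.
\end{proof}

\section{The sphere theorem}\label{sec:sphere}

\begin{convention}
Until the proof of Theorem~\ref{thm:A} is complete, $X$ is $2$-convex and $f_0:\S^2\to X$ is a smooth essential map. We fix $r\in(0,\pi/32)$ such that $\delta>4r$ on the image of $f_0$, and we set $\e=4r$.
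\end{convention}

\subsection{Approximate minimizers}

\begin{proposition}\label{prop:approx}
There are constants $\mathcal A$ and $C_0$ such that, for each $\tau\in(0,r/8)$, there is a smooth conformal immersion $f:\S^2\to X$ with the following properties.
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}
\begin{enumerate}
\item The area of $f$ is at most $\mathcal A$, and $|\mathbf H|\le C_0$.
\item $\delta\circ f\ge4r-2\tau$.
\item At each point, $\mathbf H$ is within $3\tau$ of a non-negative combination of the normal components of unit vectors $v$ which satisfy $\delta(\exp(rv))\le3r+2\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The obstacle.} Let $Y$ be the component of $\{\delta>3r\}$ that contains the image of $f_0$. Subsets of $Y$ that are bounded in its path metric are relatively compact in $X$. By smoothing a distance function we get a smooth $\psi:Y\to[0,\infty)$ such that $|\nabla\psi|\le1$, $\psi\le1$ on the image of $f_0$, and each $Y_R=\{\psi<R\}$ is relatively compact in $X$. We fix $R>1+r$, to be specified below in terms of $\tau$. The image of $f_0$ is at distance more than $r$ from $\partial Y_R$.

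Choose a finite $\tau$-dense set $\{c_i\}$ in $\partial Y_R$. Choose $r'\in(r-\tau,r)$ such that no two of the $c_i$ are at distance exactly $2r'$. Let $\zeta$ be a smooth function with $0\le\zeta'\le1$ which is the identity on $[0,3r/2]$ and constant on $[2r,\infty)$. Put $d_i=\zeta(\dist(\cdot,c_i))$. Where $d_i\ge r/2$, we have $|\textup{Hess}\,d_i|\le C_1$ for a constant $C_1$ that depends only on $r$. For a large parameter $k$ set
$$
\Phi=\sum_i e^{k(r'-d_i)},\qquad u=\theta(\Phi+\tau\psi).
$$
Here $\theta$ is smooth, $0\le\theta'\le1$, $\theta(t)=t$ for $t\le k$, and $\theta$ is constant on $[2k,\infty)$. Note that $|\nabla u|\le2k^2+1$.

Let $K\subset Y_R$ be a compact smooth domain whose interior contains all points of $Y_R$ at distance at least $r/2$ from $\partial Y_R$. Replace $K$ by its component containing the image of $f_0$. For large $k$, the function $u$ is constant and at least $k$ on a fixed collar of $\partial K$. Give the double $DK$ a smooth symmetric metric $g'$, independent of $k$, which equals $g$ on $K$ outside this collar. Extend $u$ by symmetry.

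The double retracts onto $K$, so $f_0$ is essential in $DK$. Let $f$ be the least-area sphere given by Theorem~\ref{thm:my} for the metric $e^{2u}g'$. For large $k$ we have $u\le2$ on the image of $f_0$. So the area of $f$ in this metric is at most $\mathcal A=e^4\,\textup{Area}(f_0)$. Its mean curvature vector with respect to $g'$ is $2(\nabla u)^\perp$.

\emph{A first bound.} Suppose that $u\ge k$ at a point of $f$. By monotonicity in a ball of radius $ck^{-2}$, the weighted area of $f$ is at least $c'k^{-4}e^{2k}$. This is impossible for large $k$. Hence $u<k$ along $f$. In particular $f$ misses the collar, and we may assume that it lies in $K$. Along $f$ we now have $\Phi<k$ and
\begin{equation}\label{eq:H}
\mathbf H=2(\nabla\Phi+\tau\nabla\psi)^\perp .
\end{equation}

\emph{A uniform bound.} We claim that $k\Phi\le C_1+2$ along $f$ for large $k$. Consider a point $x_k$ where $\Phi\circ f$ is maximal. At this point put
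$$
m_i=e^{k(r'-d_i)}/\Phi,\qquad v_i=-\nabla d_i,\qquad \bar v=\sum m_iv_i .
$$
Then $\nabla\Phi=k\Phi\bar v$, and this vector is normal to the surface. The Laplacian of $\Phi$ on the surface is the tangential trace of $\textup{Hess}\,\Phi$ plus $\langle\mathbf H,\nabla\Phi\rangle$, and it is non-positive at $x_k$. Dividing by $k\Phi$ and using \eqref{eq:H}, we get
\begin{equation}\label{eq:max}
k\sum m_i|v_i^\top|^2+2k\Phi|\bar v|^2\le2C_1+2 .
\end{equation}
Suppose that the claim fails for arbitrarily large $k$. Pass to a subsequence along which $x_k$, the tangent planes and the weights $m_i$ converge, and let $x=\lim x_k$. Since $1/k\le\Phi(x_k)<k$, a weight $m_i$ can have a positive limit only if $d_i(x)=r'$. For such $i$, the limit of $v_i$ is the unit vector pointing to $c_i$, and by \eqref{eq:max} it is normal to the limit plane. Two of these vectors cannot be opposite, by the choice of $r'$. So they all coincide, and $|\bar v|\to1$. Now \eqref{eq:max} gives $\limsup k\Phi(x_k)\le C_1+1$, a contradiction.

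Since $|\nabla\Phi|\le k\Phi$, the claim and \eqref{eq:H} prove (1) with $C_0=2C_1+6$. The claim also gives $\Phi<1$ along $f$. So $f$ stays at distance at least $r'-\tau\ge r-2\tau$ from $\partial Y_R$. As $\delta\ge3r$ on $\partial Y_R$, this proves (2).

\emph{Confinement.} By (1) and monotonicity, $f$ has area at least $c_0$ in the ball of radius $r/2$ about each of its points, where $c_0>0$ depends only on $r$. Choose $R$ so that $c_0e^{2\tau(R-3r)}>\mathcal A$. Because $u\ge\tau\psi$ along $f$, we then have $\psi<R-2r$ along $f$. So a segment of length at most $2r$ that starts on $f$ can first leave $Y_R$ only at a point where $\delta=3r$.

Fix a point $y$ of $f$. The centers $c_i$ at distance more than $r+\tau$ from $y$ contribute less than $\tau$ to \eqref{eq:H} when $k$ is large. For any other center, the segment from $y$ to $c_i$ reaches $\{\delta=3r\}$ at a distance between $r-2\tau$ and $r+\tau$. Hence $\delta(\exp(rv_i))\le3r+2\tau$. This proves (3).
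\end{proof}

\subsection{The limit}

Take $\tau_j\to0$, let $f_j$ be the corresponding immersions, and put $F_j=\dev\circ f_j$. Use stereographic projection centered at a point where $|dF_j|$ is maximal, followed by a dilation. This gives a conformal coordinate $z=x+iy$ in which $|\nabla F_j|\le1$ on $\C$, with equality at $0$.

Let $n_j$ be the unit normal in the direction of the triple cross product $F_j\times\partial_xF_j\times\partial_yF_j$ in $\R^4$, and write $\mathbf H=h_jn_j$. The $F_j$ solve
\begin{equation}\label{eq:pde}
\Delta F=-|\nabla F|^2F+h\,(F\times F_x\times F_y)
\end{equation}
with $h=h_j$, so their Laplacians are uniformly bounded. After passing to a subsequence, $F_j\to F$ in $C^1_{loc}(\C)$ and $h_j\to h$ weakly in $L^\infty$. The limit $F$ is non-constant and weakly conformal, has finite energy, and solves \eqref{eq:pde} with $|h|\le C_0$.

Equation \eqref{eq:pde} is conformally invariant. As $F$ is bounded and of finite energy, it holds weakly across $\infty$. It has the form required in Theorem~\ref{thm:riviere}, where $\Theta^{il}$ is the sum of $F^i\nabla F^l-F^l\nabla F^i$ and a constant multiple of $h\sum\epsilon_{ijkl}F^j\nabla^\perp F^k$. So $F$ extends to a map $\S^2\to\S^3$ which is in $W^{2,p}$ for all $p<\infty$. Where $dF\ne0$, let $n=\lim n_j$. Then $h=k_1+k_2$ almost everywhere on this set.

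The next lemma is where $2$-convexity and positive curvature are used together.

\begin{lemma}\label{lem:contact}
Let $z\in\C$ be a point at which $dF\ne0$ and $F$ has a second order Taylor expansion. Suppose that both principal curvatures at $z$ with respect to $n$ exceed $-\tan\e$. Then $h\le0$ almost everywhere near $z$. The same holds with $n$ and $h$ replaced by $-n$ and $-h$.
\end{lemma}

\begin{proof}
Let $c(t)$ be the geodesic of $\S^3$ with $c(0)=F(z)$ and $c'(0)=n(z)$, and let $q=c(\e)$. Choose $t'\in(0,\e)$ such that both curvatures exceed $-\tan t'$. We use polar coordinates $(\omega,\varrho)$ about the point $c(t'-\pi/2)$. The sphere $\{\varrho=\pi/2-t'\}$ is tangent to $F$ at $z$, and its principal curvatures are $-\tan t'$. So near $z$ the surface $F$ is a graph $\varrho=\phi(\omega)$ over a small closed disc $O$, and $\phi$ has a strict minimum $\pi/2-t'$ at the center. For large $j$, the surface $F_j$ is a graph $\varrho=\phi_j(\omega)$ over $O$, and $\phi_j\to\phi$ uniformly.

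Put $\varrho_0=\varrho(q)=\pi/2-t'+\e$, and note that $\varrho_0>\pi/2$. Choose a small $\beta>0$ such that $\phi+\e>\varrho_0+2\beta$ on $\partial O$. Lift the outward radial geodesics to $X$, starting from the points of $f_j$. Let $T_j(\omega)\le\pi$ be the value of $\varrho$ at which the lift in direction $\omega$ ceases to exist. The function $T_j$ is lower semicontinuous. By Proposition~\ref{prop:approx}\,(2) we have $T_j\ge\phi_j+\e-2\tau_j$. So for large $j$ we have $T_j>\pi/2$ on $O$ and $T_j>\varrho_0+\beta$ on $\partial O$.

We claim that $T_j>\varrho_0+\beta$ on all of $O$. If not, $T_j$ attains its minimum $T$ at an interior point $\omega_1$. Near the point $(\omega_1,T)$, the lifts define a section over the ball $\{\varrho<T\}$, and this section does not extend to $(\omega_1,T)$. Since $T>\pi/2$, this contradicts Lemma~\ref{lem:ball}.

Let $s_j$ be the section through $f_j(z)$ over the ball $B(F_j(z),\e-2\tau_j)$. By the claim, $s_j$ extends to a neighborhood of $q$ that does not depend on $j$. The closed ball of radius $3r$ about $c(r)$ lies in $B(c(0),\e)\cup\{q\}$. Hence there is $\beta'>0$ such that, for large $j$,
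\begin{equation}\label{eq:deep}
\delta\big(s_j(c(r))\big)\ge3r+\beta' .
\end{equation}

Now suppose that the conclusion fails. Then along a subsequence there are points $z_j\to z$ with $h_j(z_j)>3\tau_j$. By Proposition~\ref{prop:approx}\,(3), there is a unit vector $v_j$ at $f_j(z_j)$ such that $\langle v_j,n_j\rangle>0$ and such that $y_j=\exp(rv_j)$ satisfies $\delta(y_j)\le3r+2\tau_j$. We may assume that the images of the $v_j$ in $\S^3$ converge to a vector $v$.

Because $\delta$ is $1$-Lipschitz, the surface $f_j$ stays at distance at least $r-4\tau_j$ from $y_j$. So near $z$ the limit surface avoids the open ball of radius $r$ about $\exp(rv)$, and it touches this ball at $z$. Therefore $v$ is normal, and $v=n(z)$. The distance from $y_j$ to $s_j(c(r))$ then tends to $0$, which contradicts \eqref{eq:deep}.
\end{proof}

\begin{proposition}\label{prop:saddle}
The map $F$ is a uniformly saddle sphere.
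\end{proposition}

\begin{proof}
By Lemma~\ref{lem:contact}, at almost every point where $dF\ne0$ and $h>0$ the smaller principal curvature is at most $-\tan\e$. At such a point $|k_1-k_2|\ge h+2\tan\e$. The case $h<0$ is symmetric. Since $|h|\le C_0$, we may take $\kappa=C_0/(C_0+2\tan\e)$.
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{lem:rigid}
A uniformly saddle sphere is a branched covering of a great sphere.
\end{lemma}

\begin{proof}
We have $|(F_z)_{\bar z}|\le C|F_z|$ locally. So near each point $F_z=(z-z_0)^mG$, where $m\ge0$ and $G$ is a nowhere vanishing $W^{1,p}$ vector. The lines $\C G$ form a line bundle $\mathcal L\subset\S^2\times\C^4$ of class $W^{1,p}$. Let $\mathcal K$ be the canonical bundle of $\S^2$. The section $F_z\,dz$ of $\mathcal L\otimes\mathcal K$ has only isolated zeros, of positive index. Hence $\deg\mathcal L\ge2$.

Extend the inner product complex bilinearly. By conformality $\mathcal L$ is isotropic, and it is orthogonal to $F$. Let $n$ be the unit normal to $F$ and $\mathcal L\oplus\overline{\mathcal L}$. It is of class $W^{1,p}$, and $dn$ takes values in $\mathcal L\oplus\overline{\mathcal L}$. For a local unit section $e$ of $\mathcal L$ put
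$$
\omega=\langle dn,e\rangle,\qquad\vartheta=\langle de,\bar e\rangle .
$$
Then $\omega$ represents a $1$-form with values in $\mathcal L^*$, and it vanishes only if $dn$ does. Since $\langle de,e\rangle=0$, we have in the sense of distributions
$$
d\omega=-\langle dn\wedge de\rangle=\vartheta\wedge\omega .
$$
Taking $e=F_z/|F_z|$ away from the branch points gives
$$
|F_z|\,\omega=-\langle n,F_{zz}\rangle\,dz-\langle n,F_{z\bar z}\rangle\,d\bar z .
$$
The absolute values of these two coefficients are in the ratio $|k_1-k_2|:|k_1+k_2|$. So $\omega$ is a multiple of $dz+\mu\,d\bar z$ for a Beltrami coefficient with $|\mu|\le\kappa$. Let $\varphi$ be the associated quasiconformal homeomorphism.

Locally, choose $u\in W^{1,q}$ with $q>2$ such that $(du+\vartheta)\wedge(dz+\mu\,d\bar z)=0$. Then $e^u\omega$ is closed. Its primitive solves the Beltrami equation, so it is a holomorphic function of $\varphi$. Thus $\omega=\sigma\,d\varphi$, where $\sigma$ is a continuous section of $\mathcal L^*\otimes\varphi^*\mathcal K$ which is locally the product of a nowhere vanishing function and a holomorphic function of $\varphi$.

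Either $\sigma$ vanishes identically, or its zeros are isolated and of positive index. The bundle has degree at most $-4$, so $\sigma=0$. Hence $n$ is constant and $F$ maps into the great sphere $n^\perp$. By continuity $\mathcal L$ is pulled back from one of the two isotropic line bundles of this sphere. So $F$ is holomorphic or antiholomorphic.
\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $X$ be the universal cover of $M$, and suppose that $\pi_2(X)\ne0$. By Proposition~\ref{prop:saddle} and Lemma~\ref{lem:rigid}, the map $F$ constructed above is a branched covering of a great sphere $S$.

We first lift $F$ to $X$. Choose a disc $D$ about $\infty$ whose image has diameter less than $r$. For large $j$, the maps $F$ and $F_j$ are within $r$ of each other outside the interior of $D$. Since $\delta\circ f_j>3r$, the map $F$ lifts there, and $\delta>2r$ on the lift. The lift of $F|_{\partial D}$ lies in a single round ball of radius $2r$, so it extends over $D$.

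The image of this lift is compact and is open in the surface $\dev^{-1}(S)$. It therefore covers $S$, and so there is a section over $S$.

Let $\varrho$ be the distance from a pole of $S$. Let $T\in(\pi/2,\pi]$ be maximal such that the section extends over $\{\pi/2\le\varrho<T\}$. By Lemma~\ref{lem:ball} it extends to a neighborhood of $\{\varrho=T\}$. Hence $T=\pi$, and the section extends over the closed hemisphere. The same holds on the other side of $S$. So $X=\S^3$, which contradicts $\pi_2(X)\neq0$.
\end{proof}

\section{Closed manifolds}\label{sec:closed}

In this section $M$ is closed, $X$ is its universal cover, $\Gamma$ is the deck group and $\rho$ is the holonomy. We assume that $X$ is not contractible, so that each region has a well-defined chart by Lemma~\ref{lem:overlap}.

\subsection{Blowing up caps}

\begin{lemma}\label{lem:blowup}
Every cap in $X$ meets a half-space.
\end{lemma}

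\begin{proof}
We may take the cap to be a section $s$ over $T\setminus\{q\}$. Choose coordinates in which $q=(1,0,0,0)$ and, for $0<t\le1$, the half-ball
$$
B_t=\{x_0>0,\ x_3\ge0,\ x_1^2+x_2^2+x_3^2\le t^2x_0^2\}
$$
lies in $T$. Let $\Sigma_t$ be its round side. Then $s(\Sigma_t)$ is compact.

Take interior points $q_k$ of $B_1$ tending to $q$. The points $s(q_k)$ leave every compact set. After passing to a subsequence, there are $\gamma_k\to\infty$ in $\Gamma$ with $\gamma_ks(q_k)\to y\in X$. Put $g_k=\rho(\gamma_k)$. Let $a_k$ and $b_k$ be the forms $x_0\circ g_k^{-1}$ and $x_3\circ g_k^{-1}$, scaled to have norm one. We may assume that $a_k\to a$ and $b_k\to b$.

Let $U\subset X$ be a relatively compact round ball, and fix $t$. For large $k$, the set $\gamma_ks(\Sigma_t)$ misses $U$. Therefore:
\begin{quote}
$(*)$\quad for large $k$, a segment in $U\cap\{b_k>0\}$ which starts in $\gamma_ks(B_t^\circ)$ stays there.
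\end{quote}

Apply this to a ball $U$ centered at $y$. The open set $U^+=U\cap\{b>0\}$ is non-empty. For large $k$, any given point of $U^+$ is joined to $\gamma_ks(q_k)$ by such a segment. As $t$ is arbitrary, $g_k^{-1}x\to q$ for all $x\in\dev(U^+)$. So the forms $x_i\circ g_k^{-1}$ for $i=1,2,3$, scaled by the same factor as $a_k$, tend to zero on an open set. Hence they tend to zero.

It follows that every compact subset of $L=\{a>0,\ b>0\}$ lies in $g_k(B_1^\circ)$ for large $k$. The sections $\gamma_k\circ s\circ g_k^{-1}$ eventually agree at each point of $\dev(U^+)\subset L$, so they define a section $s_\infty$ over $L$. The set $L$ is a lune, or a hemisphere if $b=a$.

Write $b_k=\lambda_ka_k+\mu_kb_k'$, where $\mu_k>0$ and $b_k'$ is a unit form orthogonal to $a_k$. We may assume that $b_k'\to b'$. Let $x$ satisfy $a(x)=0<b'(x)$. Then $x\in\overline L$, and we claim that $x$ is ideal for $s_\infty$. If not, take a small ball $U$ about its lift. For large $k$, this ball contains a segment from a fixed point of $s_\infty(L)$ to a point where $a_k=0<b_k'$. On this segment $b_k>0$, and its endpoint does not lie over $g_k(B_1)$. This contradicts $(*)$.

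So $s_\infty$ defines a half-space $H$ over $L$, or over $\{a>0,\ b'>0\}$ if $b=a$. For large $k$, the half-space $\gamma_k^{-1}H$ meets the cap.
\end{proof}

\begin{lemma}\label{lem:core}
Every component $Z$ of $X'$ has $\pi_2(Z)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, $Z$ is locally convex. So it is a manifold with boundary, homotopy equivalent to its relative interior $Z^\circ$.

Suppose that $\dim Z=3$ and that $Z^\circ$ has a cap. By Lemma~\ref{lem:blowup}, the cap extends to $q$ as a map into $X$. The image of $q$ lies between two nearby points of $Z^\circ$, so it lies in $Z^\circ$ by local convexity. This is a contradiction. Hence $Z^\circ$ is $2$-convex, and Theorem~\ref{thm:A} applies.

If $\dim Z\le2$, then $\pi_2(Z)=0$ unless $Z$ is a lift of a great sphere. In that case, let $U$ be a thin round tubular neighborhood of $Z$, and let $H$ be a half-space meeting $U$. By Lemma~\ref{lem:local}, $H$ contains all of the connected set $U\cap\{b>0\}$. Since $H$ misses $Z$, the form $b$ vanishes on $Z$. But then $U\cap\{b>0\}$ contains points where $a<0$, which is impossible.
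\end{proof}

\subsection{Regions}

Let $\Lambda$ be a region with chart $A$. Fix a Euclidean metric on $A$. We describe each half-space of $\Lambda$ by an affine function $b$ on $A$ with unit gradient.

Two observations will be used repeatedly. First, if two half-spaces of $\Lambda$ intersect, then every non-constant convex combination of their functions defines a half-space contained in their union. Second, a limit of half-spaces of $\Lambda$ through a common point, with convergent functions that stay bounded away from zero at that point, is a half-space.

Define the \emph{depth} of $x\in\Lambda$ by
$$
w(x)=\sup\{\,b(x)\mid H\ni x\,\}.
$$
There are two cases.

\emph{Infinite depth.} If $w(x)=\infty$ for some $x$, then $\Lambda$ is the image of a section over $A$. Let $E\subset\partial A$ be the set of its ideal points, and put $\hat\Lambda=\overline A\setminus E$. The set $E$ contains a closed hemisphere of $\partial A$.

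\emph{Finite depth.} Otherwise the supremum is attained at each $x$, say by a half-space $H$ with gradient $u$. Let $y=\dev(x)-w(x)u$ be the foot of $x$ on the boundary plane. Suppose that a half-space $H'$ meeting $H$ had $b'(y)>0$. For small $t>0$, the function $(1-t)b+tb'$, once normalized, would take a value greater than $w(x)$ at $x$. So $b'(y)\le0$ for all such $H'$. It follows that $H$ is the only half-space which realizes the depth at any point of the ray $y+\R_+u$.

Locally $w$ is thus a supremum of affine functions with a unique maximizer, so it is of class $C^1$. The level set $N=w^{-1}(1)$ is a connected surface, and the rays identify $\Lambda$ with $N\times(0,\infty)$. Let $E\subset N$ be the closed set of those rays whose foot is ideal. Put
$$
\hat\Lambda=\big(N\times[0,\infty)\big)\setminus\big(E\times\{0\}\big).
$$

In both cases $\hat\Lambda$ is a manifold with boundary, and the inclusion of $\Lambda$ extends to a map $\hat\Lambda\to X$ which sends $\partial\hat\Lambda$ into $X'$. This map is proper. In the first case this is the definition of ideal points. In the second, let $x_j\in\Lambda$ converge to $x\in X'$. By Lemma~\ref{lem:local}, a subsequence of the half-spaces realizing $w(x_j)$ contains a common ball. Their functions are bounded on it by $w$, so a further subsequence converges to a half-space with $x$ on its boundary plane. Then $x_j$ converges in $\hat\Lambda$ to the foot of the corresponding ray.

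The regions form a locally finite family. So $X$ is obtained from $X'$ by attaching the manifolds $\hat\Lambda$ along their boundaries.

\begin{definition}[Compressible regions]
A region of infinite depth is \emph{compressible} if $E$ is disconnected. A region of finite depth is \emph{compressible} if $N$ is compact or $E$ has a non-empty compact open subset.
\end{definition}

\begin{proposition}\label{prop:incompressible}
If no region is compressible, then $\pi_2(X)=0$.
\end{proposition}

\begin{proof}
We show that, up to homotopy, any compact subset of $X$ lies in a space obtained from $X'$ by attaching a graph. The proposition then follows from Lemma~\ref{lem:core}.

If $\Lambda$ has infinite depth, then $E$ is connected, so the components of $\partial\hat\Lambda$ are open discs. As $\hat\Lambda$ is contractible, attaching it is the same up to homotopy as attaching a tree.

If $\Lambda$ has finite depth, then attaching $\hat\Lambda$ is the same up to homotopy as attaching $N$ along the mapping cylinder of $N\setminus E\to X'$. A compact set involves only compact subsurfaces $P\subset N$ and $Q\subset P^\circ\setminus E$. We may take $P$ connected, and $\partial P\neq\emptyset$ because $N$ is not compact. A component of $P\setminus Q^\circ$ which misses $\partial P$ meets $E$ in a compact open subset of $E$. So it misses $E$, and we may add it to $Q$. Every remaining component has a free boundary circle. Hence $P$ collapses onto the union of $Q$ and a graph.
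\end{proof}

\subsection{Solid tori}

\begin{proposition}\label{prop:torus}
If some region $\Lambda$ is compressible, then a compact projective solid torus with totally geodesic boundary immerses projectively into $M$.
\end{proposition}

\begin{proof}
Let $\Gamma_\Lambda$ be the stabilizer of $\Lambda$. By local finiteness it acts cocompactly on the closure of $\Lambda$. By Lemma~\ref{lem:local}\,(2), the part of $\Lambda$ in a small ball lies in finitely many components of the part of $\Lambda$ in the doubled ball. So there is a connected open subset of $\Lambda$, relatively compact in $X$, whose translates under $\Gamma_\Lambda$ cover $\Lambda$. The nerve of these translates is a locally finite Cayley graph of $\Gamma_\Lambda$. Its ends are the ends of $\Lambda$, taken with respect to subsets that are relatively compact in $X$.

\emph{Two ends.} The far parts $\{b>R\}$ of a half-space determine an end of $\Lambda$. Intersecting half-spaces determine the same end. Indeed, their far parts intersect unless their gradients are opposite. In that case $\Lambda$ has infinite depth and $E=\partial A$, which is excluded. So there is a distinguished \emph{outer} end, and it is fixed by $\Gamma_\Lambda$.

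Next we find an open set $W\subset\Lambda$ which is not relatively compact in $X$, does not contain the outer end, and has frontier $D$ in $\Lambda$ that is relatively compact in $X$.

For infinite depth, take a closed disc in $\partial A$ which meets $E$, has its boundary outside $E$, and misses the ideal face of some half-space. Let $W$ be the open cone over this disc from a point of $A$.

For finite depth, note first that $N$ cannot be compact with $E$ empty. If it were, $\Gamma_\Lambda$ would preserve the compact frontier of $\Lambda$ and so be finite, whereas $\Lambda$ is not relatively compact. Hence there is a compact subsurface $P\subset N$ which meets $E$ and has $\partial P\cap E=\emptyset$. Let $W=P^\circ\times(0,1)$. In this case $\dev(W)$ is bounded in $A$.

Thus $\Gamma_\Lambda$ has at least two ends and fixes one. So it has exactly two, and it contains an infinite cyclic subgroup $\langle\gamma\rangle$ of finite index. After replacing $\gamma$ by a suitable power, we have $\gamma(W\cup D)\subset W$ and $\bigcup_k\gamma^{-k}W=\Lambda$. The sets $\gamma^kW$ with $k\geq0$ form a neighborhood basis of the other, \emph{inner}, end. We may also assume that $\gamma$ preserves orientation.

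\emph{Case I: infinite depth.} The quotient $\hat\Lambda/\langle\gamma\rangle$ is a compact orientable projective manifold with totally geodesic boundary, and it immerses in $M$. Its interior is covered by $\R^3$ and its fundamental group is infinite cyclic. So it is a solid torus.

\emph{Case II: finite depth.} The affine map $\rho(\gamma)$ sends the bounded set $\dev(W)$ into itself, so it has a fixed point $p\in A$. We take $p$ as the origin. Suppose that a complex linear form were an eigenvector of $\rho(\gamma)$ with eigenvalue of modulus at least $1$. It would be bounded on $\bigcup_k\rho(\gamma)^{-k}\dev(W)$, which contains a half-space. This is absurd. Hence $\rho(\gamma)$ is a linear contraction, and the images of the sets $\gamma^kW$ shrink to $p$.

Call a half-space of $\Lambda$ \emph{radial} if $p$ lies on its boundary plane and is ideal for it. A ray in $E\cap P$ tends to the inner end as it approaches its foot. So its foot is $p$, and its half-space $H$ is radial.

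We claim that the section of any radial half-space $H$ extends to every point $q\ne p$ of its boundary plane. If not, a segment in $H$ ending at $q$ leaves every compact set. It does not tend to the inner end, so it tends to the outer end and crosses $\gamma^{-k}D$ for all large $k$. Applying $\gamma^k$, we get points of $D\cap\gamma^kH$ whose images tend to $p$. A subsequence converges to a point of $X$ over $p$. A ball about this point meets $\gamma^kH$ for some $k$. Then $p$ is not ideal for $\gamma^kH$, a contradiction.

The half-space $H$ constructed above reaches both ends, so every $\gamma^kH$ meets $D$. By Lemma~\ref{lem:local}\,(3), two of these half-spaces intersect. Replacing $\gamma$ by a power, we may assume that $H$ meets $\gamma H$. Let $b_k$ be the linear form of $\gamma^kH$, and put $L_k=\{b_k\ge0\}\setminus\{p\}\subset A$. By the claim, we have a section over each $L_k$.

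Any two of the sets $L_k$ have connected intersection, and any three have a ray in common. Consecutive sections agree. By induction they all agree, and they define a $\gamma$-equivariant section over $\bigcup_kL_k$.

Let $C$ be the closed convex cone spanned by the $b_k$. It is invariant under $\rho(\gamma)$. It contains a real eigenvector $b$ unless it is a plane. Indeed, if $C$ is pointed, this is the Perron--Frobenius theorem. If its largest linear subspace has dimension $1$ or $3$, that subspace contains a real eigenvector. If that subspace is a plane without real eigenvectors and $C$ is larger, then $C$ is a half-space containing the remaining real eigenvector up to sign.

If $C$ contains an eigenvector $b$, then $\{b>0\}$ lies in the union of the sets $\{b_k>0\}$. It defines a radial half-space, and by the claim its section extends over $\{b\ge0\}\setminus\{p\}$. If $C$ is a plane, then $\bigcup_kL_k=A\setminus\{p\}$, and we let $b$ be any real eigenvector. In either case we have a $\gamma^2$-equivariant section over $\{b\ge0\}\setminus\{p\}$. The quotient of this set by the contraction $\rho(\gamma)^2$ is the required solid torus.
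\end{proof}

\subsection{Speculations}\label{ssec:spec}

The proof shows where the connected sum problem now stands. A sphere which crosses one of our solid tori can be pulled tight around the point $p$. It then has a convex tip at $p$. Such a tip contributes a positive index, so the count in Lemma~\ref{lem:rigid} gives no contradiction. We leave the following open:
\begin{quote}
Question: \textsl{Is a closed projective $3$-manifold that contains an immersed solid torus with totally geodesic boundary necessarily prime?}
\end{quote}
By Theorem~\ref{thm:B}, a positive answer is equivalent to the assertion that no non-trivial connected sum has a projective structure.

\section{Applications to real projective structures}

We now prove the remaining results of the introduction. By the Poincar\'e conjecture, a closed $3$-manifold with $\pi_2=0$ is irreducible.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
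If $\pi_2(M)\ne0$, then $X$ is not contractible. By Proposition~\ref{prop:incompressible} some region is compressible, and Proposition~\ref{prop:torus} gives the solid torus.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Replace $\Omega$ by a component of its preimage in $\S^3$, and $\Gamma$ by the stabilizer of this component in the preimage of $\Gamma$. Let $M=\Omega/\Gamma$, and suppose that $\pi_2(M)\ne0$.

By Theorem~\ref{thm:A} and Lemma~\ref{lem:blowup}, the universal cover $X$ contains a half-space. Since $\dev:X\to\Omega$ is a covering, the closed ideal face $\overline\alpha$ of this half-space is disjoint from $\Omega$. Any two closed hemispheres of great $2$-spheres in $\S^3$ intersect. So $\Gamma$ preserves the component of $\S^3\setminus\Omega$ that contains $\overline\alpha$. The components of $\S^3\setminus\Omega$ correspond to the ends of $\Omega$, which are the ends of $\Gamma$. Hence $\Gamma$ fixes an end.

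By Papakyriakopoulos' sphere theorem, $\Omega$ contains an embedded essential sphere $\Sigma$. Both sides of $\Sigma$ in $\S^3$ are balls, so both meet $\S^3\setminus\Omega$. Thus $\Gamma$ has at least two ends, and therefore exactly two.

Choose $\gamma\in\Gamma$ of infinite order which fixes both ends and moves $\Sigma$ off itself. The shell between $\Sigma$ and $\gamma\Sigma$ contains neither component of $\S^3\setminus\Omega$, so it lies in $\Omega$. It is homeomorphic to $\S^2\times[0,1]$, and it is a fundamental domain for $\langle\gamma\rangle$. So $M$ is finitely covered by $\S^2\times\S^1$.

The only closed manifold with this property that is not prime is $\RP^3\#\RP^3$, and it has no projective structure \cite{cg}.
\end{proof}

\end{document}
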